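\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hi}{\overline{\sigma}}
\newcommand{\lo}{\underline{\sigma}}
\newcommand{\BP}{u_s^{BP}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{A Short Proof That Gains from Ambiguous Persuasion Require a Pareto-Ranked Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Klibanoff, Mukerji and Renou show that a sender facing an ambiguity-averse, dynamically consistent receiver can gain from ambiguous communication only if some obedient experiment splits into two Pareto-ranked experiments that bracket the sender's Bayesian persuasion payoff. I give a short proof under the same assumptions. Sort the experiments in use by the receiver's payoff, cut the list in two, and average each part. The receiver's ranking of the two averages is automatic, and one identity shows that the sender agrees with it for some cut. Their result on Pareto-ranked pairs in the support follows from the same cut. I also give self-contained proofs of their two-action impossibility result, their sufficient condition, and their characterization for belief-threshold games.
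\end{abstract}

\section{Introduction}

\begin{quote}
\textit{``I have made this letter longer only because I have not had the leisure to make it shorter.''}

Blaise Pascal, \textit{Provincial Letters}, XVI.
\end{quote}

In Bayesian persuasion \citep{kg}, a sender commits to one statistical experiment. \citet{ckmr} (CKMR henceforth) let the sender leave it ambiguous which of several experiments will be run. Their receiver dislikes this ambiguity and follows a plan that is optimal ex ante. Their main theorem says that the sender can then beat Bayesian persuasion only if some obedient experiment is a mixture of two experiments that both players rank in the same way, the better one giving the sender more than the Bayesian persuasion value and the worse one less.

Where do these two experiments come from? I show that they can be read off any profitable ambiguous strategy. List its experiments from the receiver's best to the receiver's worst, and weight them as the receiver's first-order condition does. The average of the whole list is obedient. Cutting the list in two splits this average, and the receiver prefers the top part by construction. The original weights are a mixture of top parts, so some top part must give the sender more than Bayesian persuasion does. That cut is the required splitting (Theorem~\ref{thm:nec}).

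The proof uses one derivative, Jensen's inequality and one identity. It needs neither the covariance inequality nor the support and extension arguments of the original proof. It also yields, in slightly sharper form, a second theorem that CKMR prove separately (Corollary~\ref{cor:pair}). I then prove the other results announced in their abstract: there is no gain with two actions (Corollary~\ref{cor:two}), a splitting of an optimal experiment suffices if the sender is not too ambiguity averse (Theorem~\ref{thm:suff}), and a ratio test settles belief-threshold games (Theorem~\ref{thm:threshold}). I do not revisit their analysis of optimal ambiguous experiments or their extensions of the model.

The results are CKMR's, as is the reweighting with which the proof begins. The contribution here is the argument by cutting. Persuasion with ambiguous experiments was introduced by \citet{bll}, and its ex-ante version by \citet{cheng}. Section~\ref{sec:disc} compares the proofs and gives further credits. An example shows the whole argument in numbers.

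\section{An Introductory Example}\label{sec:example}

Take the game in Section~2 of CKMR. The two states are equally likely, and payoffs $(u_s,u_r)$ are
\begin{center}
\begin{tabular}{c|ccc}
 & $a_1$ & $a_2$ & $a_3$\\ \hline
$\omega_1$ & $1,1$ & $-1,-1$ & $-4,2$\\
$\omega_2$ & $0,0$ & $2,2$ & $-4,-4$
\end{tabular}
\end{center}
Bayesian persuasion gives the sender $5/4$. Let the sender be ambiguity neutral and let the receiver have ambiguity index $\phi_r(x)=-4^{-x}$. Suppose the sender uses three experiments, with probabilities $\mu_\theta$:
\begin{center}
\begin{tabular}{c|cc|cc|cc}
$\theta$ & in $\omega_1$ & in $\omega_2$ & $u_s$ & $u_r$ & $125\mu_\theta$ & $e_\theta$\\ \hline
1 & $a_3$ & $a_2$ & $-1$ & $2$ & 8 & 1\\
2 & $a_1$ & $a_2$ & $3/2$ & $3/2$ & 108 & 27\\
3 & $a_1$ & $a_1$ & $1/2$ & $1/2$ & 9 & 9
\end{tabular}
\end{center}
The table shows each experiment's recommendations and the payoffs from following them. The last column is proportional to $\mu_\theta\phi_r'(u_r)$. Under the $e$-weighted average of the experiments, $a_3$ and $a_2$ reveal the state and $a_1$ leaves probability $1/5$ on $\omega_2$, so every recommendation is optimal. This is the receiver's first-order condition, which is sufficient by concavity. The receiver therefore obeys, and the sender earns $1.268>5/4$.

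The rows are in decreasing order of $u_r$, and
\[
(8,108,9)=4\,(1,0,0)+3\,(1,27,0)+(1,27,9).
\]
Hence $1.268$ is a weighted mean of the sender's payoffs from the $e$-weighted averages over $\{1\}$, $\{1,2\}$ and $\{1,2,3\}$. One of these payoffs must exceed $5/4$. It cannot be the last, because that average is obedient. Here it is the second, with payoffs $(79/56,85/56)$. The remaining experiment has payoffs $(1/2,1/2)$. Cutting below row~2 thus splits an obedient experiment into a Pareto-ranked pair.

Section~\ref{sec:model} sets out the model, and Sections~\ref{sec:nec}--\ref{sec:threshold} state the results. All proofs are in the Appendix.

\section{Modeling Ambiguous Persuasion}\label{sec:model}

\subsection{The Model}

The model is that of CKMR. States $\omega\in\Omega$ and actions $a\in A$ are finite in number, the prior $p$ has full support, and the sender's and receiver's payoffs are $u_s(a,\omega)$ and $u_r(a,\omega)$. An \emph{experiment} is a map $\sigma:\Omega\to\Delta(M)$, with $M$ a finite message set. A receiver's strategy is a map $\tau:M\to\Delta(A)$. Player $i\in\{s,r\}$ has expected payoff
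\[
u_i(\sigma,\tau)=\sum_{\omega,m,a}p(\omega)\sigma(m|\omega)\tau(a|m)u_i(a,\omega),
\]
which is affine in each argument.

An \emph{ambiguous experiment} $\mu$ puts probabilities $\mu_\theta>0$ on finitely many experiments $(\sigma_\theta)_{\theta\in\Theta}$ with a common message set. Preferences over these are smooth ambiguity preferences \citep{kmm}:
\[
U_i(\mu,\tau)=\phi_i^{-1}\Big(\sum_\theta\mu_\theta\,\phi_i\big(u_i(\sigma_\theta,\tau)\big)\Big),
\]
where $\phi_i:\R\to\R$ is concave, strictly increasing and differentiable. In particular, $\phi_i'$ is positive and nonincreasing. An affine $\phi_i$ means ambiguity neutrality. Greater ambiguity aversion means composing $\phi_i$ with a concave, strictly increasing, differentiable function.

Let $BR(\mu)$ be the set of maximizers of $U_r(\mu,\cdot)$. The Bayesian persuasion value $\BP$ is the largest $u_s(\sigma,\tau)$ subject to $\tau$ maximizing $u_r(\sigma,\cdot)$. Ambiguous communication \emph{benefits the sender} if $U_s(\mu,\tau)>\BP$ for some $\mu$ and some $\tau\in BR(\mu)$.

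\subsection{Obedience and Splittings}

When $M=A$, messages are recommendations. Let $\tau^*$ be the strategy of following them, and write $u_i(\sigma)=u_i(\sigma,\tau^*)$ and $U_i(\mu)=U_i(\mu,\tau^*)$. An experiment with $M=A$, ambiguous or not, is \emph{obedient} if $\tau^*$ is a best reply to it. By the definition of $\BP$, every obedient unambiguous $\sigma$ has $u_s(\sigma)\le\BP$.

\begin{definition}
A \textbf{Pareto-ranked splitting} of $\sigma$ is a triple $(\hi,\lo,\lambda)$ of two experiments with $M=A$ and a weight $\lambda\in(0,1)$ such that $\sigma=\lambda\hi+(1-\lambda)\lo$ and $u_i(\hi)>u_i(\lo)$ for both players $i$.
\end{definition}

\section{A Necessary Condition for the Sender to Benefit}\label{sec:nec}

\begin{theorem}[CKMR, Theorem 1]\label{thm:nec}
If ambiguous communication benefits the sender, then $\phi_r$ is not affine and some obedient experiment has a Pareto-ranked splitting $(\hi,\lo,\lambda)$ with $u_s(\hi)>\BP>u_s(\lo)$.
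\end{theorem}

The proof follows the example. The receiver's first-order condition multiplies each $\mu_\theta$ by a marginal utility $w_\theta$. Dividing by $w_\theta$ recovers $\mu$, and $1/w_\theta$ is a positive combination of the indicators of its upper level sets. By concavity of $\phi_r$, each such set collects the experiments that the receiver likes best. One of them provides $\hi$, and its complement provides $\lo$.

Because the two parts partition the support, a Pareto-ranked pair of experiments actually in use comes with them.

\begin{corollary}\label{cor:pair}
If $\mu$ is obedient and $U_s(\mu)>\BP$, then its support contains $\sigma_\theta$ and $\sigma_{\theta'}$ with $u_r(\sigma_\theta)>u_r(\sigma_{\theta'})$ and $u_s(\sigma_\theta)>\BP>u_s(\sigma_{\theta'})$.
\end{corollary}

This is CKMR's Theorem~2, with the last inequality made strict.

\begin{corollary}[CKMR, Corollary 1]\label{cor:two}
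If $|A|=2$, ambiguous communication does not benefit the sender.
\end{corollary}

The reason is that, with two actions, an experiment that the receiver prefers to an obedient one is itself obedient.

\section{A Sufficient Condition for the Sender to Benefit}\label{sec:suff}

Given a Pareto-ranked splitting $(\hi,\lo,\lambda)$ of $\sigma$, define a weight $\kappa\in(0,1)$ and the sender's \emph{probability premium} $\rho$ by
\begin{equation}\label{eq:kr}
\frac{\kappa}{1-\kappa}=\frac{\lambda}{1-\lambda}\cdot\frac{\phi_r'(u_r(\lo))}{\phi_r'(u_r(\hi))},
\qquad
\lambda+\rho=\frac{\phi_s(u_s(\sigma))-\phi_s(u_s(\lo))}{\phi_s(u_s(\hi))-\phi_s(u_s(\lo))}.
\end{equation}
These are CKMR's two quantities, rearranged.

\begin{theorem}[CKMR, Theorem 3]\label{thm:suff}
Suppose an obedient experiment $\sigma$ with $u_s(\sigma)=\BP$ has a Pareto-ranked splitting with $\rho<\kappa-\lambda$. Then ambiguous communication benefits the sender. Moreover, $\rho$ rises weakly with the sender's ambiguity aversion, and $\kappa$ with the receiver's.
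\end{theorem}

The receiver obeys when $\hi$ has probability $\kappa$, and the sender breaks even when it has probability $\lambda+\rho$. If $\phi_s$ is affine and $\phi_r$ is strictly concave, then $\rho=0<\kappa-\lambda$, so any Pareto-ranked splitting of $\sigma$ will do.

\section{Belief-Threshold Games}\label{sec:threshold}

\begin{definition}
In a \textbf{belief-threshold game}, $\Omega=\{\omega_0,\dots,\omega_n\}$ and $A=\{a_0,\dots,a_n\}$ with $n\ge1$. The sender gets $v_i$ from $a_i$ in every state, with $v_0=0$ and $v_i>0$ for $i\ge1$. There are thresholds $T_1,\dots,T_n\in(1/2,1)$ such that, at any belief $q$, action $a_i$ with $i\ge1$ is optimal for the receiver exactly when $q(\omega_i)\ge T_i$, and $a_0$ is optimal exactly when $q(\omega_i)\le T_i$ for all $i\ge1$.
\end{definition}

As verified in the Appendix, the definition implies that for each $i\ge1$ there is $k_i>0$ with
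\begin{equation}\label{eq:k}
u_r(a_i,\omega)-u_r(a_0,\omega)=k_i\big(\mathbf 1\{\omega=\omega_i\}-T_i\big)\quad\text{for all }\omega.
\end{equation}

\begin{theorem}[CKMR, Theorem 6]\label{thm:threshold}
Consider a belief-threshold game with $\sum_{i=1}^n p(\omega_i)/T_i<1$, strictly concave $\phi_r$ and affine $\phi_s$. Ambiguous communication benefits the sender if and only if the ratios $v_i/(k_iT_i)$, $i=1,\dots,n$, are not all equal.
\end{theorem}

Recommending $a_i$ more often in state $\omega_0$ gains the sender $v_i$ and costs the receiver $k_iT_i$ per unit of probability. Unequal ratios allow a trade between two actions that helps both players. The trade and its reverse form the splitting.

\section{Further Discussion}\label{sec:disc}

\subsection{Comparison with CKMR's Proofs}

The simplest earlier proof of Theorem~\ref{thm:nec} that I know is the one in CKMR's version of November 10, 2026, to which all numbers refer. It starts from a revelation principle (their Proposition~1) and from the \emph{effective measure}, whose weights are proportional to $\mu_\theta\phi_r'(u_r(\sigma_\theta))$ (their Lemma~1). Step~1 of my proof obtains what is needed from both with a single deviation. The idea of that step is theirs.

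The proofs then diverge. CKMR take $\hi$ to be the $\mu$-average of all the experiments. This makes the sender's side immediate but leaves two tasks. The receiver must be shown to prefer $\hi$ to the effective average, which they do through a strict form of Chebyshev's sum inequality (Lemma~A.2). An experiment $\lo$ completing the splitting must also be shown to exist, which they do through a common-support condition and a relative-interior argument (Lemmas~A.1 and~A.3). Cutting the support removes both tasks. Each part is an average of experiments, hence an experiment, and the receiver prefers every member of one part to every member of the other. Only the sender's side remains, and it takes one line, display~\eqref{eq:cake}.

The closest precedent is CKMR's proof of their Theorem~2, which also uses the monotonicity of the ratio between the effective measure and $\mu$. It divides the support according to the \emph{sender's} payoff and finds a Pareto-ranked pair by contradiction. That pair need not mix to an obedient experiment. Dividing according to the receiver's payoff gives the pair and the splitting together.

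My proof of Theorem~\ref{thm:suff} is their construction written compactly. For Theorem~\ref{thm:threshold}, the optimal experiment and the payoff bound are theirs. An explicit symmetric perturbation replaces their open-mapping argument (Lemma~A.5) and a further use of Lemma~A.3.

\subsection{Related Literature}

Identity~\eqref{eq:cake} is the classical layer-cake representation \citep[Theorem 1.13]{ll}, which for finite sums is Abel summation. Reweighting by $\phi_r'$ appears in the dynamically consistent updating rules of \citet{hk} and \citet{hkm}. \citet{cheng} uses a minimax argument to show that a maxmin receiver's best reply to an ambiguous experiment is also a best reply to an unambiguous one, a counterpart of Step~1.

The proof of Corollary~\ref{cor:two} reduces obedience to a participation constraint. I claim no novelty for this. See \citet{smolin} for the outside-option approach, and \citet{ichihashi} for the efficiency of persuasion with two actions. \citet{abjs} show that persuasion is generically inefficient in games close to those of Section~\ref{sec:threshold}, because it randomizes over too many actions. The trade in Theorem~\ref{thm:threshold} exploits the same inefficiency.

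\appendix
\numberwithin{equation}{section}

\section{Proofs of Main Results}

\subsection{Proofs for Section \ref{sec:nec}}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Take $\mu$ and $\tau\in BR(\mu)$ with $U_s(\mu,\tau)>\BP$. Let $\pi_\theta(a|\omega)=\sum_m\sigma_\theta(m|\omega)\tau(a|m)$, so that $u_i(\pi_\theta)=u_i(\sigma_\theta,\tau)$. Put
\[
w_\theta=\phi_r'(u_r(\pi_\theta))>0,\qquad e_\theta=\mu_\theta w_\theta,\qquad G(S)=\sum_{\theta\in S}e_\theta\big[u_s(\pi_\theta)-\BP\big].
\]
For nonempty $S\subseteq\Theta$, let $\pi_S$ be the $e$-weighted average of $(\pi_\theta)_{\theta\in S}$. Then $u_s(\pi_S)-\BP$ has the sign of $G(S)$.

\emph{Step 1: $\pi_\Theta$ is obedient.} Fix $\delta:A\to\Delta(A)$. The receiver could draw an action from $\tau$ and then, with probability $\varepsilon$, revise it according to $\delta$. Against $\sigma_\theta$ this earns $u_r(\pi_\theta)+\varepsilon[u_r(\pi_\theta,\delta)-u_r(\pi_\theta)]$. Since $\varepsilon=0$ is optimal, differentiating $\phi_r(U_r)$ there gives
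\[
\sum_\theta e_\theta\big[u_r(\pi_\theta,\delta)-u_r(\pi_\theta)\big]\le0,
\]
that is, $u_r(\pi_\Theta,\delta)\le u_r(\pi_\Theta)$. So $\pi_\Theta$ is obedient, and $G(\Theta)\le0$.

\emph{Step 2: the cut.} Let $H_t=\{\theta: t<1/w_\theta\}$. Jensen's inequality for $\phi_s$ and the identity $\mu_\theta=e_\theta/w_\theta=\int_0^\infty e_\theta\mathbf 1\{\theta\in H_t\}\,dt$ give
\begin{equation}\label{eq:cake}
0<U_s(\mu,\tau)-\BP\le\sum_\theta\mu_\theta\big[u_s(\pi_\theta)-\BP\big]=\int_0^\infty G(H_t)\,dt.
\end{equation}
Hence some $H=H_t$ has $G(H)>0$, and its complement $L$ has $G(L)=G(\Theta)-G(H)<0$. So both sets are nonempty, and $u_s(\pi_H)>\BP>u_s(\pi_L)$.

If $\theta\in H$ and $\theta'\in L$, then $w_\theta<w_{\theta'}$. Thus $\phi_r$ is not affine and, since $\phi_r'$ is nonincreasing, $u_r(\pi_\theta)>u_r(\pi_{\theta'})$. Averaging gives $u_r(\pi_H)>u_r(\pi_L)$. With $\lambda=\sum_He_\theta/\sum_\Theta e_\theta$, the triple $(\pi_H,\pi_L,\lambda)$ is the required splitting of $\pi_\Theta$.
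\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
Take $\tau=\tau^*$ above, so that $\pi_\theta=\sigma_\theta$. Choose $\theta$ indexing a positive term of $G(H)$ and $\theta'$ indexing a negative term of $G(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Let $c_1$ and $c_2$ be the receiver's payoffs from the two constant strategies. Against any $\sigma$ with $M=A$, the four pure strategies earn $u_r(\sigma)$, $c_1$, $c_2$ and $c_1+c_2-u_r(\sigma)$. So $\sigma$ is obedient if and only if $u_r(\sigma)\ge\max\{c_1,c_2\}$. The experiment $\hi$ of Theorem~\ref{thm:nec} gives the receiver more than an obedient experiment does. It would therefore be obedient, contradicting $u_s(\hi)>\BP$.
\end{proof}

\subsection{Proofs for Section \ref{sec:suff}}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $\mu$ put probability $\kappa$ on $\hi$ and $1-\kappa$ on $\lo$. By \eqref{eq:kr}, there is $c>0$ with $\kappa\phi_r'(u_r(\hi))=c\lambda$ and $(1-\kappa)\phi_r'(u_r(\lo))=c(1-\lambda)$. Since $\phi_r$ lies below its tangents and $\sigma$ is obedient, every $\tau$ satisfies
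\[
\phi_r(U_r(\mu,\tau))-\phi_r(U_r(\mu))\le c\,\big[u_r(\sigma,\tau)-u_r(\sigma)\big]\le0.
\]
So $\mu$ is obedient. Rescale $\phi_s$ affinely to equal $0$ at $u_s(\lo)$ and $1$ at $u_s(\hi)$, which changes neither $U_s$ nor $\rho$. Then $\phi_s(U_s(\mu))=\kappa>\lambda+\rho=\phi_s(\BP)$.

A more ambiguity-averse sender, rescaled in the same way, has index $\psi\circ\phi_s$ with $\psi$ concave, $\psi(0)=0$ and $\psi(1)=1$. This replaces $\lambda+\rho\in(0,1)$ by $\psi(\lambda+\rho)\ge\lambda+\rho$. Replacing $\phi_r$ by $\psi\circ\phi_r$, with $\psi$ concave and strictly increasing, multiplies $\kappa/(1-\kappa)$ by $\psi'(\phi_r(u_r(\lo)))/\psi'(\phi_r(u_r(\hi)))\ge1$.
\end{proof}

\subsection{Proofs for Section \ref{sec:threshold}}

\begin{proof}[Proof of \eqref{eq:k}]
This is the argument of CKMR's Lemma~2. Fix $i\ge1$ and let $d(\omega)=u_r(a_i,\omega)-u_r(a_0,\omega)$. When $\omega_i$ is certain, $a_i$ is optimal and $a_0$ is not, so $k_i:=d(\omega_i)/(1-T_i)>0$. At the belief with weight $T_i$ on $\omega_i$ and $1-T_i<1/2$ on another state $\omega$, both actions are optimal. Hence $T_id(\omega_i)+(1-T_i)d(\omega)=0$, which gives $d(\omega)=-k_iT_i$.
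\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Sums over $i$ run from $1$ to $n$. Write $p_i=p(\omega_i)$ and $b=\sum_iv_ip_i/T_i$, and let $r_0$ be the receiver's payoff from always playing $a_0$. For an experiment $\sigma$ with $M=A$, write the total probability of recommending $a_i$ as $p_i/T_i+z_i$. By \eqref{eq:k}, following that recommendation instead of playing $a_0$ adds
\[
k_i\big[p_i\sigma(a_i|\omega_i)-p_i-T_iz_i\big]\le-k_iT_iz_i
\]
to the receiver's payoff. Therefore
\begin{equation}\label{eq:z}
u_s(\sigma)=b+\sum_iv_iz_i,\qquad u_r(\sigma)\le r_0-\sum_ik_iT_iz_i,
\end{equation}
with equality if $\sigma(a_i|\omega_i)=1$ for all $i\ge1$. Obedience forces $z_i\le0$ for each $i$. Step~1 above, applied to a degenerate $\mu$, shows that $\BP$ is the payoff of an obedient experiment. So $\BP\le b$.

For $z\in\R^n$, let $\sigma^z$ recommend $a_i$ surely in state $\omega_i$ for $i\ge1$. In state $\omega_0$, let it recommend $a_i$ with probability $(p_i/T_i-p_i+z_i)/p_0$ and $a_0$ otherwise. At $z=0$ all the probabilities in state $\omega_0$ are positive, that of $a_0$ being $(1-\sum_ip_i/T_i)/p_0$. So $\sigma^z$ is an experiment for all $z$ near $0$, and it satisfies \eqref{eq:z} with equality. Under $\sigma^0$, recommendation $a_i$ puts posterior $T_i$ on $\omega_i$, and $a_0$ reveals $\omega_0$. Thus $\sigma^0$ is obedient and $u_s(\sigma^0)=b=\BP$.

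\emph{If.} When the ratios differ, the vectors $(v_i)$ and $(k_iT_i)$ are linearly independent. So there is $z$, as small as we like, with $\sum_iv_iz_i>0>\sum_ik_iT_iz_i$. Then $(\sigma^z,\sigma^{-z},1/2)$ is a Pareto-ranked splitting of $\sigma^0$. It has $\rho=0<\kappa-1/2$, and Theorem~\ref{thm:suff} applies.

\emph{Only if.} When the ratios are equal, \eqref{eq:z} shows that $u_s(\sigma)>b$ implies $u_r(\sigma)<r_0$. Every obedient experiment gives the receiver at least $r_0$. Hence the experiment $\hi$ of Theorem~\ref{thm:nec} cannot exist.
\end{proof}

\end{document}
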